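\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cQ{\mathcal{Q}}
\def\cU{\mathcal{U}}
\def\eps{\varepsilon}
\def\aa{\mathfrak{a}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Third Order Upper Bound\\ for the Dilute Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brooks, Oldenburg, Saint Aubin and Schlein proved that the ground state energy density of a dilute Bose gas is bounded above by the expansion of Wu, Hugenholtz-Pines and Sawada, with an error of order $\rho^3$. We give a short proof of their theorem, under the same assumptions. The three-particle correlations in our trial state are generated by a cubic polynomial in commuting fields, whose action on creation and annihilation operators can be computed exactly.
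\end{abstract}

\section{Introduction}

Let $N$ bosons be confined to a cube $\Lambda_t \subset \bR^3$ by Dirichlet boundary conditions. Their energy is described by the operator
\begin{equation}\label{eq:H}
H = \sum_{i=1}^N -\Delta_i + \sum_{1 \leq i<j \leq N} V(x_i - x_j)
\end{equation}
on the permutation symmetric functions in $L^2(\Lambda_t^N)$.

The potential $V \in L^2(\bR^3)$ is radial and vanishes for $|x| \geq R$. It may change sign, but we require that it is stable and has no two-body bound states. Its scattering length $\aa$, which we assume to be positive, is defined through the real, radial solution $f$ of
\begin{equation}\label{eq:scat}
-2 \Delta f + V f = 0, \qquad \lim_{|x| \to \infty} f(x) = 1,
\end{equation}
by $8 \pi \aa = \int V f \, dx$. This solution is bounded; see \cite[Appendix C]{LSSY} and \cite[Theorem 11.7]{LL}.

We write $E(N,\Lambda_t)$ for the lowest eigenvalue of \eqref{eq:H}. It is a classical fact \cite[Section 3.5]{Rue} that, for stable potentials of finite range, the thermodynamic limit
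\[
e(\rho) = \lim_{N, |\Lambda_t| \to \infty, \; N/|\Lambda_t| = \rho} \frac{E(N,\Lambda_t)}{|\Lambda_t|}
\]
exists and, with $e(0) = 0$, is a convex function of $\rho \geq 0$. These facts about $f$ and $e$ are the only results on the Bose gas that we use. Our purpose is to give a new proof of the following theorem, due to Brooks, Oldenburg, Saint Aubin and Schlein \cite{BOSS}.

\begin{theorem}\label{thm:main}
Suppose that $V \in L^2(\bR^3)$ is radial, compactly supported and stable, that it has no two-body bound states, and that its scattering length $\aa$ is positive. Then there exists $C > 0$ such that, for all sufficiently small $\rho \aa^3 > 0$,
\begin{equation}\label{eq:main}
e(\rho) \leq 4 \pi \aa \rho^2 \left( 1 + \frac{128}{15 \sqrt{\pi}} \sqrt{\rho \aa^3} + 8 \Big( \frac{4\pi}{3} - \sqrt{3} \Big) \rho \aa^3 \log (\rho \aa^3) + C \rho \aa^3 \right).
\end{equation}
\end{theorem}

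The second term in \eqref{eq:main} was computed by Lee-Huang-Yang \cite{LHY}, following Bogoliubov \cite{Bo}, and the logarithm was found by Wu \cite{Wu}, Hugenholtz-Pines \cite{HP} and Sawada \cite{Sa}. For repulsive interactions, the leading term was made rigorous by Dyson \cite{Dy} and Lieb-Yngvason \cite{LY}, and Fournais-Solovej \cite{FS1,FS2} proved the lower bound to second order. Quasi-free trial states reach the second order but miss its coefficient \cite{ESY}. Yau-Yin \cite{YY} obtained the correct upper bound by also creating triples of excitations, and their construction was simplified in \cite{BCS}. Hard spheres and general repulsive potentials of finite range have recently been treated, to second order, in \cite{BBCOS1,BBCOS2}. The logarithmic term was derived in the Gross-Pitaevskii regime by Caraci, Olgiati, Saint Aubin and Schlein \cite{COSS}. In the thermodynamic limit, \cite{BOSS} contains the only previous proof of \eqref{eq:main} that we know of. A shorter version of its method appears in \cite{BOS}, but it stops at the Lee-Huang-Yang order.

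As usual, we construct the trial state on the bosonic Fock space $\cF$ over a torus $\Lambda = \bR^3 / L \bZ^3$, with $L > 2R$. We denote by $\Omega$ the vacuum, by $\cN$ the number operator, and by $\cH$ the second quantization of \eqref{eq:H} with periodized potential. The annihilation operators in momentum and position space are $a_p$, for $p \in \Lambda^* = (2\pi/L) \bZ^3$, and $a_x = L^{-3/2} \sum_p e^{i p \cdot x} a_p$. If $\Psi \in \cF$ is translation invariant, its pair density $\rho_2(x-y) = \| a_x a_y \Psi \|^2$ depends only on $x-y$, and
\begin{equation}\label{eq:energy}
\frac{\la \Psi, \cH \Psi \ra}{L^3} = \frac{1}{L^3} \sum_{p \in \Lambda^*} p^2 \| a_p \Psi \|^2 + \frac12 \int V(x) \rho_2(x) \, dx .
\end{equation}
Throughout the paper, $\rho$ is small, and the constants in $C$ and $O(\cdot)$ depend only on $V$.

\begin{theorem}\label{thm:fock}
Let $V$ be as in Theorem \ref{thm:main} and let $\rho$ be small enough. For all $L \geq L_0(\rho)$ there is a normalized, translation invariant $\Psi \in \cF$ with $\la \Psi, \cN \Psi \ra = \rho L^3$, with $\rho_2(x) \leq C \rho^2$ for $|x| \leq R$, and with
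\begin{equation}\label{eq:fock}
\frac{\la \Psi, \cH \Psi \ra}{L^3} = 4 \pi \aa \rho^2 + \frac{512 \sqrt{\pi}}{15} (\aa \rho)^{5/2} + 32 \pi \Big( \frac{4\pi}{3} - \sqrt{3} \Big) \aa^4 \rho^3 \log \rho + O(\rho^3).
\end{equation}
\end{theorem}

The passage to Dirichlet boundary conditions is standard (compare \cite[Appendix A]{BCS}). It is particularly short here because we can let $L \to \infty$ at fixed $\rho$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h_1(t)$ be equal to $\sin (\pi t/2)$ on $[0,1]$, to $1$ on $[1,L]$, to $\cos (\pi (t-L)/2)$ on $[L,L+1]$, and to zero elsewhere. The function $h(x) = h_1(x_1) h_1(x_2) h_1(x_3)$ satisfies $\sum_{k \in \bZ^3} h(x + Lk)^2 = 1$. Multiplication of periodic functions by $h$ is therefore an isometry from $L^2(\Lambda)$ to $L^2(\Lambda')$, where $\Lambda' = [0,L+1]^3$. Let $J$ be the induced isometry of Fock spaces and set $\Phi = J \Psi$, with $\Psi$ from Theorem \ref{thm:fock}. Then $\Phi$ satisfies Dirichlet boundary conditions, $\la \Phi, \cN \Phi \ra = \rho L^3$, and $a_x \Phi = h(x) J a_x \Psi$.

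Since $\| a_x \Psi \|^2 = \rho$ is constant, the kinetic energy of $\Phi$ exceeds that of $\Psi$ by $\rho \int |\nabla h|^2 dx = O(L^2)$. The potential energy of $\Phi$ is
\[
\frac12 \int V(x) \rho_2(x) \Big( \int h(y+x)^2 h(y)^2 \, dy \Big) dx ,
\]
and the inner integral is $L^3 + O(L^2)$ for $|x| \leq R$. Thus the total energy of $\Phi$ is $\la \Psi, \cH \Psi \ra + O(L^2)$.

Let $M = L + 1 + R$. A cube of side $jM$ contains $j^3$ copies of $\Lambda'$ which do not interact with each other. Placing an $N$-particle ground state in each copy and letting $j \to \infty$, we obtain
\[
E(N,\Lambda') \geq M^3 e(N/M^3) \geq M^3 e(\rho) + \lambda (N - \rho M^3)
\]
for every $N \geq 0$, where $\lambda$ is the slope of a supporting line of $e$ at $\rho$. We apply this inequality in each particle number sector of $\Phi$ and find
\[
M^3 e(\rho) + \lambda \rho (L^3 - M^3) \leq \la \Psi, \cH \Psi \ra + O(L^2).
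\]
Dividing by $L^3$ and letting $L \to \infty$, we deduce \eqref{eq:main} from \eqref{eq:fock}.
\end{proof}

Before proving Theorem \ref{thm:fock}, we describe the idea. A Weyl operator $W$ creates the condensate, and a Bogoliubov transformation $T$ creates pairs of excitations. Perturbation theory then suggests applying $WT$ to $\Omega + X^* \Omega$, where
\[
X^* = \frac{1}{6 L^{3/2}} \sum_{p,q \in \Lambda^*} A_{p,q} \, a_p^* a_q^* a_{-p-q}^*
\]
has suitable real coefficients. Since $\| X^* \Omega \|^2$ grows with the volume, this correction has to be exponentiated. The commutator expansion of $e^{X^* - X}$ does not terminate, and most of the work in \cite{BOSS} goes into controlling it, by means of a cutoff on the local number of particles, decay estimates in position space and repeated Duhamel and Gronwall arguments.

We exponentiate a different operator. Replacing each $a_p^*$ in $X^*$ by
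\[
\phi_p = a_p^* - a_{-p}
\]
gives an anti-self-adjoint operator $P$ with $P \Omega = X^* \Omega$. The $\phi_p$ commute with each other, so the expansion of $e^{-P} a_p e^P$ stops after the first commutator. For $\Psi = W T e^P \Omega$, the pair density $\| a_x a_y \Psi \|^2$ is therefore the squared norm of an explicit vector with at most four particles. Its components with zero and one particle give, together with the kinetic energy, the three terms in \eqref{eq:fock}. The other components contribute $O(\rho^3)$, uniformly in the volume.

Up to cutoffs and symmetrization, the coefficients of $T$ and $X^*$ are those of \cite{BOSS}, where the cubic kernel is adapted from \cite{COSS}. Unitaries of the type $e^P$ are known in quantum optics as cubic phase gates \cite{GKP}. Nonlinear canonical transformations with a terminating commutator expansion have also been used as variational tools in physics, for $\phi^4$ theory \cite{PR} and for the Bose-Hubbard model \cite{QFZM}. We are not aware of an earlier application to the low density expansion of the Bose gas.

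In Section \ref{sec:trial} we choose the coefficients and define the trial state. In Section \ref{sec:energy} we compute its energy and prove Theorem \ref{thm:fock}.

\section{The trial state}\label{sec:trial}

We use the conventions $\hat{g}(p) = \int e^{-i p \cdot x} g(x) \, dx$ and $\int_p = (2\pi)^{-3} \int_{\bR^3} dp$, and we abbreviate
\[
\tau(q) = \min \big( |q|^{-1}, |q|^{-2} \big), \qquad \eps(q) = |q| + \sqrt{\rho}/|q| .
\]
Note that $\tau \in L^2(\bR^3)$, and that $\eps(q) \leq 2$ for $\sqrt{\rho} \leq |q| \leq 1$.

\subsection{Coefficients of the Bogoliubov transformation}

Let $g = Vf$ and $w = 1 - f$. Since $g \in L^2(\bR^3)$ is real, radial and compactly supported, $\hat{g}$ is real, radial, smooth, bounded and square integrable. In particular,
\begin{equation}\label{eq:g}
|\hat{g}(p) - 8 \pi \aa| \leq C \min (p^2, 1), \qquad \int_p \frac{|\hat{g}(p)|}{p^2} \leq C, \qquad \sup_x \int \frac{|g(y)|}{|x-y|} \, dy \leq C .
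\end{equation}
The scattering equation \eqref{eq:scat} reads $-2 \Delta w = g$, so that
\begin{equation}\label{eq:w}
w(x) = \int \frac{g(y)}{8 \pi |x-y|} \, dy = \int_p e^{i p \cdot x} \, \frac{\hat{g}(p)}{2 p^2} .
\end{equation}
For $p \neq 0$, let $u(p) = \rho \hat{g}(p)/p^2$. Since $\hat{g}$ is positive near the origin, we have $u \geq -C\rho \geq -1/4$. We can thus define
\[
\mu = -\frac14 \log (1 + 2u), \qquad \sigma = \sinh \mu, \qquad \gamma = \cosh \mu .
\]
Explicitly,
\begin{equation}\label{eq:explicit}
e^{2\mu} = \frac{1}{\sqrt{1+2u}}, \qquad \sigma^2 = \frac12 \Big( \frac{1+u}{\sqrt{1+2u}} - 1 \Big), \qquad \gamma \sigma = - \frac{u}{2 \sqrt{1+2u}} .
\end{equation}
We also set
\[
\rho_+ = \int_p \sigma(p)^2, \qquad s(x) = \int_p e^{i p \cdot x} \gamma(p) \sigma(p) .
\]

\begin{lemma}\label{lm:sigma}
We have the pointwise bounds
\begin{equation}\label{eq:sigma-point}
e^{\mu(p)} \leq 2, \qquad p^2 |e^{2 \mu(p)} - 1| \leq C \rho, \qquad |\sigma(p)| \leq C \min \Big( \frac{\rho^{1/4}}{|p|^{1/2}}, \frac{\rho}{p^2} \Big)
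\end{equation}
and the integral bounds
\begin{equation}\label{eq:sigma-int}
\int_p \Big( |\sigma| + |\gamma \sigma| + p^2 \sigma^2 + \frac{\sigma^2}{|p|} \Big) \leq C \rho, \qquad \int_p \Big( \sigma^2 + \Big| \sigma + \frac{u}{2} \Big| + \Big| \gamma \sigma + \frac{u}{2} \Big| \Big) \leq C \rho^{3/2} .
\end{equation}
Moreover, for $\sqrt{\rho} \leq |q| \leq 1$,
\begin{equation}\label{eq:sigma-mid}
\sigma(q) = - \frac{4 \pi \aa \rho}{q^2} \big( 1 + O(\eps(q)) \big).
\end{equation}
\end{lemma}

\begin{proof}
For $u \geq -1/4$, the formulas \eqref{eq:explicit} give $e^{2\mu} \leq \sqrt{2}$, $|e^{2\mu} - 1| \leq C |u|$ and
\[
|\sigma| \leq |\gamma \sigma| \leq |u|, \qquad |\sigma| \leq C |u|^{1/4}, \qquad |\sigma + u/2| + |\gamma \sigma + u/2| \leq C \min (|u|, u^2).
\]
Since $|u| \leq C \rho / p^2$, we obtain \eqref{eq:sigma-point}, and with \eqref{eq:g} also \eqref{eq:sigma-mid}. The bounds on the first three terms in \eqref{eq:sigma-int} follow from $\int_p |u| \leq C \rho$. For the remaining terms we split the integral at $|p| = \sqrt{\rho}$ and insert the pointwise bounds.
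\end{proof}

\subsection{Coefficients of the cubic transformation}

Given $p, q \in \bR^3$, we write $r = -p-q$. Permutations of $(p,q,r)$ preserve the measure $dp \, dq$. We define
\begin{equation}\label{eq:KS}
\begin{split}
K(p,q) &= p^2 + q^2 + r^2 = 2 (p + q/2)^2 + 3 q^2 / 2, \\
S(p,q) &= \sqrt{\rho} \, \sigma(q) \big( \hat{g}(p) + \hat{g}(r) \big)
\end{split}
\end{equation}
and, if $p,q,r \neq 0$,
\begin{equation}\label{eq:A}
A(p,q) = - \frac{S(p,q) + S(q,p) + S(q,r)}{K(p,q)} .
\end{equation}
The kernel $A$ is real, even, and symmetric under all permutations of $(p,q,r)$. To describe two particles at relative position $x$ and a third one with momentum $q$, we introduce
\[
\check{A}(x,q) = \int_p e^{i (p + q/2) \cdot x} A(p,q), \qquad F(x,q) = 2 \sqrt{\rho} \, \sigma(q) \cos (q \cdot x / 2).
\]
The function $\check{A}$ is real, by the symmetry $p \leftrightarrow r$. The function $F$ is related to $S$ by
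\begin{equation}\label{eq:SF}
S(p,q) = \int e^{\pm i (p + q/2) \cdot x} g(x) F(x,q) \, dx .
\end{equation}

\begin{lemma}\label{lm:A}
We have
\begin{equation}\label{eq:A-bounds}
\int_p \int_q A^2 \leq C \rho^2, \qquad \int_q \Big( \int_p |A| \Big)^2 \leq C \rho^{5/2}
\end{equation}
and, with absolutely convergent integrals,
\begin{equation}\label{eq:A-kin}
\frac16 \int_p \int_q K A^2 = - \frac12 \int_q \int g(x) F(x,q) \check{A}(x,q) \, dx .
\end{equation}
\end{lemma}

\begin{proof}
We use $K \geq p^2 + q^2$ and Lemma \ref{lm:sigma}. By symmetry,
\[
\int_p \int_q A^2 \leq 9 \int_p \int_q \frac{S^2}{K^2} \leq C \rho \int_q \int_p \frac{\sigma(q)^2}{(p^2 + q^2)^2} \leq C \rho \int_q \frac{\sigma(q)^2}{|q|} \leq C \rho^2 .
\]
Next, \eqref{eq:g} gives $\int_p |S(p,q)| / K \leq C \sqrt{\rho} \, |\sigma(q)|$. The other two terms in \eqref{eq:A} satisfy
\begin{equation}\label{eq:exchange}
\int_p \frac{|S(q,r)|}{K} = \int_p \frac{|S(q,p)|}{K} \leq C \sqrt{\rho} \int_p \frac{|\sigma(p)|}{p^2 + q^2} \leq C \rho^{3/2} \tau(q),
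\end{equation}
where we used $|\sigma(p)| \leq C \rho / p^2$ for $|q| \leq 1$ and $\int_p |\sigma| \leq C \rho$ for $|q| \geq 1$. Squaring and integrating over $q$, we obtain the second bound in \eqref{eq:A-bounds}. Since $|S(p,q)| \leq C \sqrt{\rho} \, |\sigma(q)|$, this bound implies that $SA$ is integrable. By symmetry, $\int_p \int_q K A^2 = -3 \int_p \int_q S A$, and \eqref{eq:A-kin} follows from \eqref{eq:SF}.
\end{proof}

On the support of $V$, the function $\check{A}$ is close to $-wF$. The next lemma describes the difference, which is responsible for the logarithm in \eqref{eq:main}.

\begin{lemma}\label{lm:D}
Let $D(x,q) = \check{A}(x,q) + w(x) F(x,q)$. Uniformly in $|x| \leq R$, we have
\begin{equation}\label{eq:D-bound}
|D(x,q)| \leq C \rho^{3/2} \tau(q)
\end{equation}
for all $q \neq 0$, and
\begin{equation}\label{eq:D-mid}
D(x,q) = 4 \pi \Big( \frac{4\pi}{3} - \sqrt{3} \Big) \frac{\aa^2 \rho^{3/2}}{|q|} \big( 1 + O(\eps(q)) \big)
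\end{equation}
for $\sqrt{\rho} \leq |q| \leq 1$.
\end{lemma}

\begin{proof}
The last two terms in \eqref{eq:A} are exchanged by $p \leftrightarrow r$. Hence $D = D_1 + D_2$, with
\[
D_1 = w F - \int_p e^{i (p + q/2) \cdot x} \, \frac{S(p,q)}{K}, \qquad D_2 = -2 \int_p \cos \big( (p + q/2) \cdot x \big) \frac{S(q,p)}{K} .
\]
Let $\nu = \sqrt{3} |q| / 2$. By \eqref{eq:KS}, $1/K$ is, as a function of $p + q/2$, the Fourier transform of $e^{-\nu |y|} / (8 \pi |y|)$. With \eqref{eq:w} and \eqref{eq:SF}, we find
\[
D_1 = 2 \sqrt{\rho} \, \sigma(q) \int \frac{\cos (q \cdot x/2) - e^{-\nu |x-y|} \cos (q \cdot y/2)}{8 \pi |x-y|} \, g(y) \, dy .
\]
For $|x|, |y| \leq R$, the numerator is bounded by $2$ and equals $\nu |x-y| + O(q^2)$. By \eqref{eq:g}, the integral is therefore bounded and equals $\nu \aa + O(q^2)$. It follows that
\[
|D_1| \leq C \sqrt{\rho} \, |\sigma(q)| \min (|q|, 1) \leq C \rho^{3/2} \tau(q).
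\]
Together with \eqref{eq:exchange}, this proves \eqref{eq:D-bound}.

Now let $\sqrt{\rho} \leq |q| \leq 1$. The expansion of the integral and \eqref{eq:sigma-mid} give
\begin{equation}\label{eq:D1}
D_1 = - 4 \pi \sqrt{3} \, \frac{\aa^2 \rho^{3/2}}{|q|} \big( 1 + O(\eps(q)) \big).
\end{equation}
In $D_2$ we replace $\sigma(p)$ by $-u(p)/2$. By \eqref{eq:sigma-int} and $K \geq q^2$, we obtain
\[
D_2 = \rho^{3/2} \int_p \frac{\cos ((p + q/2) \cdot x) \, \hat{g}(p) \big( \hat{g}(q) + \hat{g}(r) \big)}{p^2 K} + O(\rho^2 / q^2).
\]
By \eqref{eq:g}, the numerator is $2 (8 \pi \aa)^2 + O(\min (K,1))$. The remainder contributes $O(\rho^{3/2})$ to $D_2$, because $\min(K,1)/K \leq \min (1, p^{-2})$. For the main term, Parseval's identity gives
\[
\int_p \frac{1}{p^2 K} = \int \frac{e^{-\nu |y|} \cos (q \cdot y/2)}{32 \pi^2 y^2} \, dy = \frac{1}{4 \pi |q|} \int_0^\infty e^{-\nu t} \, \frac{\sin (|q| t/2)}{t} \, dt = \frac{\arctan (1/\sqrt{3})}{4 \pi |q|} = \frac{1}{24 |q|} .
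\]
Thus $D_2 = (16 \pi^2 / 3) \, \aa^2 \rho^{3/2} |q|^{-1} (1 + O(\eps(q)))$. Adding \eqref{eq:D1}, we arrive at \eqref{eq:D-mid}.
\end{proof}

\subsection{The cubic phase}

To avoid questions about domains, we use only finitely many modes. Let $\chi$ be the characteristic function of $\{ \delta \leq |p| \leq 1/\delta \}$, with $\delta > 0$ to be fixed below. For $p,q \in \Lambda^*$, we denote the truncated coefficients by subscripts:
\[
\mu_p = \chi(p) \mu(p), \quad \sigma_p = \sinh \mu_p, \quad \gamma_p = \cosh \mu_p, \quad A_{p,q} = \chi(p) \chi(q) \chi(p+q) A(p,q).
\]
In particular, $\mu_0 = 0$, and $A_{p,q} = 0$ if one of $p$, $q$, $p+q$ vanishes. The operators $\phi_p = a_p^* - a_{-p}$ satisfy
\begin{equation}\label{eq:phi}
\phi_p^* = -\phi_{-p}, \qquad [\phi_p, \phi_q] = 0, \qquad [a_p, \phi_q] = [a_{-p}^*, \phi_q] = \delta_{p,q} .
\end{equation}
For a condensate density $\rho_0 > 0$, we define
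\[
W = e^{\sqrt{\rho_0 L^3} (a_0^* - a_0)}, \qquad T = e^{\frac12 \sum_p \mu_p (a_p^* a_{-p}^* - a_p a_{-p})}, \qquad P = \frac{1}{6 L^{3/2}} \sum_{p,q} A_{p,q} \, \phi_p \phi_q \phi_{-p-q} .
\]
Our trial state is
\begin{equation}\label{eq:psi}
\Psi = \cU \Omega, \qquad \cU = W T e^P .
\end{equation}

\begin{lemma}\label{lm:U}
The operator $\cU$ is unitary, $\Psi$ is translation invariant, and
\begin{equation}\label{eq:U}
\cU^* a_p \, \cU = \sqrt{\rho_0 L^3} \, \delta_{p,0} + \gamma_p a_p + \sigma_p a_{-p}^* + e^{\mu_p} Q_p, \qquad Q_p = \frac{1}{2 L^{3/2}} \sum_q A_{p,q} \, \phi_q \phi_{-p-q} .
\end{equation}
\end{lemma}

\begin{proof}
Let $v_1, \dots, v_d$ be a real orthonormal basis for the span of the plane waves with $p = 0$ or $\chi(p) = 1$. All other modes are left untouched by $\cU$. We identify the Fock space over this span with $L^2(\bR^d)$, in such a way that the operators $i (a^*(v_j) - a(v_j))/\sqrt{2}$ are the coordinate functions. Creation and annihilation operators then become first order differential operators, and the $\phi_p$ become linear functions.

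Since $A$ is real and even, \eqref{eq:phi} shows that $P$ is multiplication by a purely imaginary polynomial. Hence $e^P$ is unitary and, like $W$ and $T$, preserves the Schwartz space, on which all our operator identities hold. By the chain rule, \eqref{eq:phi} and the symmetry of $A$,
\[
e^{-P} a_p e^P = a_p + [a_p, P] = a_p + Q_p, \qquad e^{-P} a_{-p}^* e^P = a_{-p}^* + [a_{-p}^*, P] = a_{-p}^* + Q_p .
\]
Combined with $W^* a_p W = a_p + \sqrt{\rho_0 L^3} \, \delta_{p,0}$ and $T^* a_p T = \gamma_p a_p + \sigma_p a_{-p}^*$, this proves \eqref{eq:U}. Finally, $\Psi$ is translation invariant because $W$, $T$ and $P$ conserve momentum.
\end{proof}

Since $A_{0,q} = 0$, the operator $Q_p$ has no constant term when written in normal order:
\begin{equation}\label{eq:Q}
Q_p = \frac{1}{2 L^{3/2}} \sum_{q + r = -p} A_{p,q} \big( a_q^* a_r^* - 2 a_q^* a_{-r} + a_{-q} a_{-r} \big).
\end{equation}
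From \eqref{eq:U} and \eqref{eq:Q} we read off
\begin{equation}\label{eq:occupation}
\| a_p \Psi \|^2 = \rho_0 L^3 \delta_{p,0} + \sigma_p^2 + \frac{e^{2 \mu_p}}{2 L^3} \sum_q A_{p,q}^2 .
\end{equation}

\subsection{Choice of the parameters and number of particles}\label{subsec:par}

Let
\[
Y_q(x) = 2 \sqrt{\rho} \, \sigma_q \cos (q \cdot x/2) + \frac{1}{L^3} \sum_p e^{i (p + q/2) \cdot x} A_{p,q}
\]
be the lattice version of $F + \check{A}$. We will meet the six sums
\begin{equation}\label{eq:sums}
\begin{gathered}
\frac{1}{L^3} \sum_p \sigma_p^2, \qquad \frac{1}{L^3} \sum_p p^2 \sigma_p^2, \qquad \frac{1}{L^3} \sum_p e^{i p \cdot x} \gamma_p \sigma_p, \\
\frac{1}{L^6} \sum_{p,q} A_{p,q}^2, \qquad \frac{1}{L^6} \sum_{p,q} K(p,q) A_{p,q}^2, \qquad \frac{1}{L^3} \sum_q |Y_q(x)|^2 .
\end{gathered}
\end{equation}
For fixed $\rho$ and $\delta$, and after expanding the last square, these are Riemann sums of bounded, compactly supported and almost everywhere continuous functions, with bounded derivatives in $x$. As $L \to \infty$ they converge to the corresponding integrals, uniformly in $|x| \leq R$. As $\delta \to 0$, the cutoff $\chi$ can be removed from the integrals by dominated convergence, since Lemmas \ref{lm:sigma} and \ref{lm:A} provide majorants independent of $x$. We fix first $\delta = \delta(\rho)$ and then $L_0(\rho)$ such that, for $L \geq L_0(\rho)$ and $|x| \leq R$, each sum in \eqref{eq:sums} differs by at most $\rho^3$ from its integral without cutoff. In particular,
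\begin{equation}\label{eq:lattice}
\frac{1}{L^3} \sum_p \sigma_p^2 \leq C \rho^{3/2}, \qquad \frac{1}{L^6} \sum_{p,q} A_{p,q}^2 \leq C \rho^2, \qquad \frac{1}{L^3} \sum_q |Y_q(x)|^2 \leq C \rho^{5/2} .
\end{equation}

The last two terms in \eqref{eq:occupation} do not depend on $\rho_0$. We can therefore achieve $\la \Psi, \cN \Psi \ra = \rho L^3$ exactly, by choosing
\begin{equation}\label{eq:rho0}
\rho_0 = \rho - \frac{1}{L^3} \sum_p \sigma_p^2 - \frac{1}{2 L^6} \sum_{p,q} e^{2 \mu_p} A_{p,q}^2 = \rho - \rho_+ + O(\rho^2).
\end{equation}
Since $\rho_+ \leq C \rho^{3/2}$, we have $0 < \rho_0 \leq \rho$ and $|\sqrt{\rho_0} - \sqrt{\rho}| \leq C \rho$.

\section{Energy of the trial state}\label{sec:energy}

\subsection{Kinetic energy and pair density}

The next lemma contains the remaining part of the many-body analysis.

\begin{lemma}\label{lm:reduction}
The state \eqref{eq:psi} satisfies
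\begin{equation}\label{eq:kin}
\frac{1}{L^3} \sum_p p^2 \| a_p \Psi \|^2 = \int_p p^2 \sigma^2 + \frac16 \int_p \int_q K A^2 + O(\rho^3)
\end{equation}
and, uniformly in $|x| \leq R$,
\begin{equation}\label{eq:pair}
\rho_2(x) = \big( \rho - \rho_+ + s(x) \big)^2 + \int_q \big( F(x,q) + \check{A}(x,q) \big)^2 + O(\rho^3).
\end{equation}
In particular, $\rho_2(x) \leq C \rho^2$.
\end{lemma}

\begin{proof}
We multiply \eqref{eq:occupation} by $p^2 / L^3$ and sum over $p$. By \eqref{eq:sigma-point} and \eqref{eq:lattice}, replacing $e^{2\mu_p}$ by $1$ produces an error $O(\rho \cdot \rho^2)$. By symmetry, we can then replace $p^2$ by $K/3$ in the double sum. This proves \eqref{eq:kin}.

In position space, \eqref{eq:U} takes the form $\cU^* a_y \, \cU = \sqrt{\rho_0} + b_y^- + b_y^+ + \cQ_y$, where
\[
b_y^- = \sum_p \frac{e^{i p \cdot y}}{L^{3/2}} \, \gamma_p a_p, \qquad b_y^+ = \sum_p \frac{e^{i p \cdot y}}{L^{3/2}} \, \sigma_p a_{-p}^*, \qquad \cQ_y = \sum_p \frac{e^{i p \cdot y}}{L^{3/2}} \, e^{\mu_p} Q_p .
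\]
By \eqref{eq:lattice}, $b_y^+$ is a creation operator whose coefficients have $\ell^2$-norm at most $C \rho^{3/4}$. By \eqref{eq:Q}, \eqref{eq:lattice} and $e^\mu \leq 2$, $\cQ_y$ is a normally ordered quadratic operator whose coefficients have $\ell^2$-norm at most $C \rho$. Consequently,
\begin{equation}\label{eq:opbounds}
\| b_y^+ \xi \| \leq C \rho^{3/4} \| \xi \|, \qquad \| \cQ_y \xi \| \leq C \rho \| \xi \|
\end{equation}
for every vector $\xi$ with at most two particles. With $y = x/2$ and $z = -x/2$, we have $\rho_2(x) = \| \zeta \|^2$, where
\[
\zeta = \big( \sqrt{\rho_0} + b_y^- + b_y^+ + \cQ_y \big) \big( \sqrt{\rho_0} + b_z^+ + \cQ_z \big) \Omega .
\]
We decompose $\zeta$ with the orthogonal projections $\Pi_0$, $\Pi_1$ and $\Pi_{\geq 2}$ onto states with zero, one and at least two particles. Note that $\cQ_z \Omega$ has exactly two particles, and that $\cQ_y$ changes the particle number by $0$ or $\pm 2$.

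\medskip

\noindent\emph{At least two particles.} We have
\[
\Pi_{\geq 2} \zeta = \Pi_{\geq 2} \Big[ \sqrt{\rho_0} (\cQ_y + \cQ_z) + b_y^+ b_z^+ + b_y^+ \cQ_z + \cQ_y b_z^+ + \cQ_y \cQ_z \Big] \Omega .
\]
By \eqref{eq:opbounds}, each term has norm at most $C \rho^{3/2}$. Hence $\| \Pi_{\geq 2} \zeta \|^2 \leq C \rho^3$.

\medskip

\noindent\emph{No particles.} By \eqref{eq:rho0} and \eqref{eq:opbounds},
\[
\la \Omega, \zeta \ra = \rho_0 + \frac{1}{L^3} \sum_p e^{i p \cdot x} \gamma_p \sigma_p + \la \Omega, \cQ_y \cQ_z \Omega \ra = \rho - \rho_+ + s(x) + O(\rho^2).
\]
Since $|s(x)| \leq C \rho$ by \eqref{eq:sigma-int}, we obtain $\| \Pi_0 \zeta \|^2 = (\rho - \rho_+ + s(x))^2 + O(\rho^3)$.

\medskip

\noindent\emph{One particle.} Here
\[
\Pi_1 \zeta = \sqrt{\rho_0} (b_y^+ + b_z^+) \Omega + b_y^- \cQ_z \Omega + \Pi_1 \cQ_y b_z^+ \Omega .
\]
For $p + q + r = 0$, the formula \eqref{eq:Q} gives
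\[
a_p Q_r \Omega = L^{-3/2} A_{p,q} \, a_q^* \Omega, \qquad \Pi_1 Q_p a_{-r}^* \Omega = - L^{-3/2} A_{p,q} \, a_q^* \Omega .
\]
Since $p \cdot y + r \cdot z = (p + q/2) \cdot x$, we find $\Pi_1 \zeta = L^{-3/2} \sum_q Z_q \, a_q^* \Omega$, with
\[
Z_q = 2 \sqrt{\rho_0} \, \sigma_q \cos (q \cdot x/2) + \frac{1}{L^3} \sum_p e^{i (p + q/2) \cdot x} \big( \gamma_p e^{\mu_r} - e^{\mu_p} \sigma_r \big) A_{p,q} .
\]
From $e^\mu = \gamma + \sigma \leq 2$ and $0 \leq \gamma - 1 \leq |\sigma|$ we get
\[
|\gamma_p e^{\mu_r} - e^{\mu_p} \sigma_r - 1| \leq C (|\sigma_p| + |\sigma_r|).
\]
Using $|\sqrt{\rho_0} - \sqrt{\rho}| \leq C \rho$, Cauchy-Schwarz in $p$ and \eqref{eq:lattice}, we conclude that
\[
\frac{1}{L^3} \sum_q |Z_q - Y_q(x)|^2 \leq C \Big( \frac{1}{L^3} \sum_p \sigma_p^2 \Big) \Big( \rho^2 + \frac{1}{L^6} \sum_{p,q} A_{p,q}^2 \Big) \leq C \rho^{7/2} .
\]
Together with the last bound in \eqref{eq:lattice}, this gives
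\[
\| \Pi_1 \zeta \|^2 = \frac{1}{L^3} \sum_q |Y_q(x)|^2 + O(\rho^{5/4} \rho^{7/4}) = \int_q (F + \check{A})^2 + O(\rho^3).
\]
Adding the three contributions, we obtain \eqref{eq:pair}. The bound $\rho_2(x) \leq C \rho^2$ follows from \eqref{eq:sigma-int} and \eqref{eq:lattice}.
\end{proof}

Since $V$ is integrable, \eqref{eq:energy} and Lemma \ref{lm:reduction} imply
\begin{equation}\label{eq:split}
\frac{\la \Psi, \cH \Psi \ra}{L^3} = \cE_2 + \cE_3 + O(\rho^3),
\end{equation}
where
\[
\begin{split}
\cE_2 &= \int_p p^2 \sigma^2 + \frac12 \int V (\rho - \rho_+ + s)^2 \, dx, \\
\cE_3 &= \frac16 \int_p \int_q K A^2 + \frac12 \int_q \int V (F + \check{A})^2 \, dx .
\end{split}
\]

\subsection{The quadratic and the cubic contributions}

We evaluate $\cE_2$ and $\cE_3$ in the same way, by writing the function under the square as a multiple of $f$ plus a remainder.

\begin{lemma}\label{lm:E2}
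We have
\[
\cE_2 = 4 \pi \aa \rho^2 - 8 \pi \aa \rho \rho_+ + \int_p p^2 \Big( \sigma^2 + u \gamma \sigma + \frac{u^2}{4} \Big) + O(\rho^3).
\]
\end{lemma}

\begin{proof}
We write $\rho - \rho_+ + s = \rho f + d$, with $d = s + \rho w - \rho_+$. By \eqref{eq:w} and \eqref{eq:sigma-int},
\[
\| d \|_\infty \leq \int_p |\gamma \sigma + u/2| + \rho_+ \leq C \rho^{3/2} .
\]
Expanding the square and using $Vf = g$, we find
\[
\begin{split}
\frac12 \int V (\rho f + d)^2 \, dx &= \frac{\rho^2}{2} \int g (1 - w) \, dx + \rho \int g (s + \rho w - \rho_+) \, dx + O(\rho^3) \\
&= 4 \pi \aa \rho^2 - 8 \pi \aa \rho \rho_+ + \rho \int g s \, dx + \frac{\rho^2}{2} \int g w \, dx + O(\rho^3).
\end{split}
\]
In momentum space, the last two terms equal $\int_p p^2 u \gamma \sigma$ and $\int_p p^2 u^2 / 4$.
\end{proof}

\begin{lemma}\label{lm:E3}
We have
\[
\cE_3 = 8 \pi \aa \rho \rho_+ + \int_p p^2 u \sigma^2 + 32 \pi \Big( \frac{4\pi}{3} - \sqrt{3} \Big) \aa^4 \rho^3 \log \rho + O(\rho^3).
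\]
\end{lemma}

\begin{proof}
With $D$ from Lemma \ref{lm:D}, we have $\check{A} = D - wF$ and $F + \check{A} = fF + D$. By \eqref{eq:A-kin} and $f + w = 1$,
\begin{equation}\label{eq:E3}
\cE_3 = \frac12 \int_q \int \big[ g F (wF - D) + V (fF + D)^2 \big] dx = \frac12 \int_q \int \big[ g F^2 + g F D + V D^2 \big] dx .
\end{equation}
The last term is $O(\rho^3)$, by \eqref{eq:D-bound} and $\tau \in L^2(\bR^3)$. Since $F^2 = 2 \rho \sigma(q)^2 (1 + \cos (q \cdot x))$, the first term equals
\[
\rho \int_q \sigma(q)^2 \big( \hat{g}(0) + \hat{g}(q) \big) = 8 \pi \aa \rho \rho_+ + \int_q q^2 u \sigma^2 .
\]
It remains to consider the middle term. By \eqref{eq:sigma-point} and \eqref{eq:D-bound}, we have $|FD| \leq C \rho^{9/4} |q|^{-3/2}$ for $|q| \leq \sqrt{\rho}$, and $|FD| \leq C \rho^3 |q|^{-4}$ for $|q| \geq 1$. Both regions contribute $O(\rho^3)$. For $\sqrt{\rho} \leq |q| \leq 1$ and $|x| \leq R$, \eqref{eq:sigma-mid} gives
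\[
F(x,q) = - \frac{8 \pi \aa \rho^{3/2}}{q^2} \big( 1 + O(\eps(q)) \big).
\]
With \eqref{eq:D-mid} and $\int g \, dx = 8 \pi \aa$, we obtain
\[
\frac12 \int g F D \, dx = - 128 \pi^3 \Big( \frac{4\pi}{3} - \sqrt{3} \Big) \frac{\aa^4 \rho^3}{|q|^3} \big( 1 + O(\eps(q)) \big).
\]
Over the region $\sqrt{\rho} \leq |q| \leq 1$, we have $\int_q |q|^{-3} = - (\log \rho) / (4 \pi^2)$ and $\int_q \eps(q) |q|^{-3} \leq C$. This gives the logarithmic term and concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fock}}

\begin{proof}[Proof of Theorem \ref{thm:fock}]
We take $\Psi$ as in \eqref{eq:psi}, with the parameters chosen in Subsection \ref{subsec:par}. The properties of $\Psi$ other than \eqref{eq:fock} are contained in Lemma \ref{lm:U}, \eqref{eq:rho0} and Lemma \ref{lm:reduction}.

We insert Lemmas \ref{lm:E2} and \ref{lm:E3} into \eqref{eq:split}. The terms $\pm 8 \pi \aa \rho \rho_+$ cancel, and \eqref{eq:explicit} gives
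\[
(1+u) \sigma^2 + u \gamma \sigma + \frac{u^2}{4} = \frac12 G(u), \qquad G(t) = \sqrt{1 + 2t} - 1 - t + \frac{t^2}{2} .
\]
Therefore
\begin{equation}\label{eq:last}
\frac{\la \Psi, \cH \Psi \ra}{L^3} = 4 \pi \aa \rho^2 + \frac12 \int_p p^2 G(u(p)) + 32 \pi \Big( \frac{4\pi}{3} - \sqrt{3} \Big) \aa^4 \rho^3 \log \rho + O(\rho^3).
\end{equation}
For $t \geq -1/4$ we have $|G'(t)| = |(1+2t)^{-1/2} - 1 + t| \leq C t^2$. With \eqref{eq:g}, it follows that
\[
\int_p p^2 \big| G(u(p)) - G(8 \pi \aa \rho / p^2) \big| \leq C \rho^3 \int_p \frac{\min (p^2, 1)}{|p|^4} \leq C \rho^3 .
\]
Finally, we substitute $|p| = (8 \pi \aa \rho)^{1/2} t$ and use
\[
\int_0^\infty \Big( t^3 \sqrt{t^2 + 2} - t^4 - t^2 + \frac12 \Big) dt = \frac{8 \sqrt{2}}{15}
\]
to compute
\[
\frac12 \int_p p^2 G(8 \pi \aa \rho / p^2) = \frac{(8 \pi \aa \rho)^{5/2}}{4 \pi^2} \cdot \frac{8 \sqrt{2}}{15} = \frac{512 \sqrt{\pi}}{15} (\aa \rho)^{5/2} .
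\]
Inserting this into \eqref{eq:last}, we obtain \eqref{eq:fock}.
\end{proof}

\end{document}
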